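\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Optimal Speed of Critical Metrology. Modulating Superradiant Light-Matter Systems Instead of Quenching Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the quantum Fisher information of the Dicke model can grow when the coupling is varied arbitrarily between zero and a maximal value $g_m$. For a field frequency $\omega$ far below the atomic frequency $\Omega$, we prove that the optimal exponent is asymptotically $4\lambda$, where $2\pi^2\lambda(\lambda^2+\omega^2)=g_m^2\omega$. It is reached by switching the coupling on and off at the frequency $\Omega-\lambda$. When $g_m$ is comparable to the critical coupling, this exponent is larger by a factor of order $(\Omega/\omega)^{1/3}$ than that of a quench beyond the critical point, and than the known scaling limit of critical metrology in the single-mode description. For a finite number $N$ of atoms, including the quantum Rabi model, we prove upper and lower bounds that agree up to constant factors: the growth is exponential until the time $\ln N/2\lambda$ and then crosses over to $N^2g_m^4T^6$. For $N\to\infty$ we show that homodyne detection of the field alone saturates the Cram\'er-Rao bound, and that exponential growth survives photon losses strong enough to remove the instability of the quench.
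\end{abstract}

\section{Introduction}

Light-matter systems with a superradiant phase transition can build up quantum correlations and record an unknown parameter in one and the same evolution. This makes them attractive for metrology, because no separate preparation of an entangled probe is needed. The precision for a parameter such as the field frequency $\omega$ is limited by the Cram\'er-Rao bound $\Delta^2\omega\geq1/\F_\omega\geq1/\I_\omega$ per repetition. Here $\F_\omega$ is the classical Fisher information of the chosen measurement, and $\I_\omega=4(\langle\partial_\omega\psi|\partial_\omega\psi\rangle-|\langle\psi|\partial_\omega\psi\rangle|^2)$ is the quantum Fisher information~\cite{BC}. Since dynamics slows down near a critical point~\cite{Rams}, the central question of critical metrology is how large $\I_\omega$ can become in a given time $T$.

An adiabatic approach to the critical coupling $g_c$ gives $\I_\omega\propto T^4$~\cite{Garbe20}, and a quench to $g_c$ gives $T^6$~\cite{Chu,Garbe22a}. Gietka, Ruks and Busch~\cite{GRB} showed that a quench to $g_m>g_c$ does much better,
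\begin{equation}\label{eq:quench}
 \I_\omega\propto e^{4\lambda_qT},\qquad \lambda_q=\omega\sqrt{g_m^2/g_c^2-1}.
\end{equation}
Exponential growth also results from returning to the critical point periodically~\cite{Garbe22b}. Gyhm, Kwon and Hwang~\cite{GKH} then optimized over all schedules that stay in the normal phase. They found the limit $\I_\omega\propto e^{\Gamma\omega T}$ with $\Gamma\approx0.9745$, attained by an on-off control. All these exponents are derived for an effective single-mode oscillator from which the atoms have been eliminated, and for $g_m\sim g_c$ they are all of order $\omega$.

The elimination of the atoms fails when the coupling is modulated near the atomic frequency $\Omega$. Modulation is known to produce parametric instabilities and sideband copies of the superradiant transition~\cite{Bastidas,Chitra,Huang}. Periodic driving has also been proposed to bring a probe near a critical point~\cite{Ivanov} and to accelerate spin squeezing~\cite{Reilly}. These works study particular drives. To our knowledge, the largest Fisher information that a bounded coupling can produce in the Dicke model itself has not been determined.

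Here we solve this problem in the regime $\omega\ll\Omega$ of Ref.~\cite{GRB}. We keep the Hamiltonian, the initial state and the maximal coupling of that work, and we bound the quantum Fisher information for every time dependence of the coupling. A square wave attains the bound. For $g_m\sim g_c$ its exponent is of order $\omega(\Omega/\omega)^{1/3}$, so the gain over Refs.~\cite{GRB,GKH} diverges in the very limit in which their results are derived. We then treat a finite number of atoms without a Gaussian approximation, construct an optimal measurement, and include photon losses. The proofs are given in the Appendices.

\section{Dicke model}

We consider $N$ two-level atoms with collective spin $N/2$, coupled to one field mode ($\hbar=1$),
\begin{equation}\label{eq:H}
 H(t)=\omega a^\dagger a+\Omega S_z+\frac{g(t)}{\sqrt N}(a+a^\dagger)S_x,\qquad 0\leq g(t)\leq g_m .
\end{equation}
The critical coupling is $g_c=\sqrt{\omega\Omega}$, and the system starts in $\psi_0=|0\rangle\otimes|\!\downarrow\rangle$. The only control is the piecewise continuous function $g(t)$. As usual in local estimation, it may be designed using the nominal parameter values, and it is held fixed when the state is differentiated. We write $\I^{\rm opt}_\omega(T)$ and $\I^{\rm opt}_\Omega(T)$ for the suprema of the quantum Fisher information over all controls.

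Let $m=S_z+N/2$ count the excited atoms, put $B=S_-/\sqrt N$, and define
\begin{equation}
 X=\frac{a+a^\dagger}{\sqrt2},\quad P=\frac{a-a^\dagger}{\sqrt2\,i},\quad
 Q=\frac{B+B^\dagger}{\sqrt2},\quad \Pi=\frac{B-B^\dagger}{\sqrt2\,i}.
\end{equation}
Then $[Q,\Pi]=i(1-2m/N)$ and, up to a constant,
\begin{equation}\label{eq:H2}
 H(t)=\omega a^\dagger a+\Omega m+g(t)XQ .
\end{equation}
By $N=\infty$ we mean the usual thermodynamic limit~\cite{Emary}, in which $B$ is a bosonic annihilation operator and $m=B^\dagger B$. Eliminating the atoms from Eq.~\eqref{eq:H2} gives the oscillator $\frac\omega2P^2+\frac\omega2(1-g^2/g_c^2)X^2$ studied in Refs.~\cite{GRB,GKH}. We do not take this step.

Our results are expressed through the positive root $\lambda$ of
\begin{equation}\label{eq:lambda}
 2\pi^2\lambda\,(\lambda^2+\omega^2)=g_m^2\,\omega .
\end{equation}
Throughout the paper we assume
\begin{equation}\label{eq:regime}
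 g_m\geq2\pi\omega,\qquad \eps\equiv\lambda/\Omega\leq\eps_0,
\end{equation}
where $\eps_0$ is a sufficiently small numerical constant. The first condition is equivalent to $\lambda\geq\omega$. Since $\eps^3\leq g_m^2\omega/2\pi^2\Omega^3$, both hold in the whole regime $\omega\ll\Omega$, $g_c\leq g_m\ll\Omega$ of Ref.~\cite{GRB}, and also far below $g_c$. The letters $C$ and $c$ denote large and small positive numerical constants, which may change from line to line. They do not depend on $N$, $T$, the frequencies or the control. The notation $f\asymp h$ means $ch\leq f\leq Ch$.

\section{Modulating the coupling}

The following argument suggests the protocol. Let us switch the coupling on and off at a frequency close to $\Omega$,
\begin{equation}\label{eq:control}
 g(t)=\begin{cases}g_m,&\cos[(\Omega-\Delta)t]>0,\\0,&\text{otherwise}.\end{cases}
\end{equation}
In the frame that rotates the atoms at the frequency $\Omega-\Delta$, the Hamiltonian averaged over one period is
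\begin{equation}\label{eq:Hbar}
 \bar H=\omega a^\dagger a+\Delta\,m+\frac{g_m}{\pi}XQ .
\end{equation}
This is again a Dicke model. We have lost a factor $\pi$ in the coupling, but we can now choose the atomic frequency. A large $\Delta$ makes the atoms stiff, so that they barely respond to the field. At $\Delta=0$ the operator $Q$ is conserved, and the response is never fed back. In between, the instability rate $\Lambda$ for $N=\infty$ satisfies
\begin{equation}
 (\Lambda^2+\omega^2)(\Lambda^2+\Delta^2)=g_m^2\omega\Delta/\pi^2 .
\end{equation}
Because $\Lambda^2+\Delta^2\geq2\Lambda\Delta$, the largest rate is $\Lambda=\lambda$, and it occurs at $\Delta=\lambda$. For $g_m\gg\omega$ it follows a cube-root law, a type of gain law familiar from free-electron lasers~\cite{FEL}.

Our main result is that this rate is attained by the exact dynamics, and that no other control can improve on it to leading order in $\eps$. For $N=\infty$ and all $T\geq C/\lambda$,
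\begin{equation}\label{eq:main}
 c\,e^{4(1-C\eps)\lambda T}\;\leq\;\omega^2\I^{\rm opt}_\omega(T)\;\leq\;C\,e^{4(1+C\eps)\lambda T}.
\end{equation}
The same inequalities hold for $\lambda^2\I_\Omega^{\rm opt}(T)$. The lower bounds are achieved by the square wave~\eqref{eq:control} with $\Delta=\lambda$ (Appendix~\ref{app:lower}). The upper bounds hold for every finite $N$ as well (Appendix~\ref{app:upper}). They rest on an operator that counts excitations with respect to a suitably squeezed vacuum of the field. Averaged over an atomic period, no admissible coupling makes it grow at a rate above $2\lambda$.

To compare with earlier protocols, fix $g_m/g_c$ and let $\Omega/\omega$ be large. Then
\begin{equation}\label{eq:cube}
 4\lambda\simeq4\omega\left(\frac{g_m^2}{2\pi^2g_c^2}\,\frac\Omega\omega\right)^{1/3}
 \approx1.48\,\omega\left(\frac{g_m}{g_c}\right)^{2/3}\left(\frac\Omega\omega\right)^{1/3},
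\end{equation}
while $\eps$ vanishes as $(\omega/\Omega)^{2/3}$. For example, at $\Omega/\omega=10^3$ and $g_m=g_c$, Eq.~\eqref{eq:lambda} gives $4\lambda\approx14.4\,\omega$, against the limit $0.9745\,\omega$ of Ref.~\cite{GKH}. There is no contradiction, since that limit concerns the effective oscillator. At $g_m=\sqrt2g_c$ we obtain $4\lambda\approx18.4\,\omega$, against $4\lambda_q=4\omega$ for the quench. More generally, $\lambda_q^2\leq g_m^2\omega/\Omega\leq4\pi^2\eps\lambda^2$, so for every $g_m>g_c$ in our regime
\begin{equation}
 \frac{\lambda}{\lambda_q}\geq\frac1{2\pi\sqrt\eps}.
\end{equation}

Note that $\lambda$ does not depend on $\Omega$, and nothing happens to it at $g_m=g_c$. What matters is the transition of the averaged model~\eqref{eq:Hbar}. As in Ref.~\cite{GRB}, the information grows because correlated excitations are created, so the gain is a gain in time and does not violate Heisenberg scaling in the photon number.

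\section{Finite number of atoms}

A finite spin saturates, so the exponential growth has to stop. This happens at the time $t_N=\ln N/2\lambda$. From then on the atoms exert a force of order $g_m\sqrt N$ on the field, and the best strategy is to keep applying it. We therefore set $\Delta=0$ shortly before $t_N$, keeping the phase of the square wave continuous. This locks $Q$ in the rotating frame, and the field momentum grows linearly in time with a slope proportional to $Q$. The first stage has made the fluctuations of $Q^2$ macroscopic, and they are now transferred to the photon number. For a single atom $Q^2$ is a constant. In that case we drive at $\Delta=0$ from the start and shift the phase of the square wave once by $\pi/2$.

These protocols are optimal up to a constant factor. Let $N\geq1$ satisfy $\eps\ln N\leq1$, and put $T_*=(c/\omega)\min(1,g_c/g_m)$. For $C/\lambda\leq T\leq t_N+T_*$ we prove in Appendices~\ref{app:upper}--\ref{app:finite} that
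\begin{equation}\label{eq:finite}
 \omega^2\I_\omega^{\rm opt}(T)\asymp
 \begin{cases}e^{4\lambda T},&T\leq t_N,\\[2pt]
 N^2\,[1+\lambda(T-t_N)]^6,&T\geq t_N .\end{cases}
\end{equation}
The upper bound remains valid at all later times. Since $\lambda^3\asymp g_m^2\omega$, the second line becomes $\I^{\rm opt}_\omega\asymp N^2g_m^4T^6$ once $T\geq2t_N$.

For $g_m\asymp g_c$ and large $\Omega/\omega$, the end of this window gives $\omega^2\I_\omega\asymp(N\Omega/\omega)^2$. This is the square of the photon number at which the description of the quench in Ref.~\cite{GRB} stops being valid. The law~\eqref{eq:quench} needs a time of about $\ln(N\Omega/\omega)/2\lambda_q$ to get there, whereas the modulation needs $t_N+O(1/\omega)$. In particular, in the quantum Rabi model~\cite{Hwang} at fixed small $\omega T$, the optimal $\omega^2\I_\omega$ diverges as $(\Omega/\omega)^2$. In the effective oscillator it stays bounded.

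\section{Quadrature measurements}

The modulation entangles the field with the atoms, so it is not obvious that the information can be read from the field alone. It can, if we append a read-out stage of duration $1/\lambda$. This stage is another square wave with $\Delta=0$, whose amplitude and phase are chosen to move the optimal quadrature entirely into the field. We then perform homodyne detection of $X\cos\phi+P\sin\phi$.

For $N=\infty$ and $T\geq C/\lambda$, we show in Appendix~\ref{app:homodyne} that an admissible amplitude, a phase and an angle $\phi$ exist for which
\begin{equation}\label{eq:hom}
 \frac{\F_\omega}{\I_\omega}\geq1-Ce^{-(1-C\eps)\lambda T},
\end{equation}
and for which $\I_\omega$ still satisfies the lower bound in Eq.~\eqref{eq:main}. The optimal exponent is thus reached with the detector proposed in Ref.~\cite{GRB}. As in that work, the settings depend on the working point, and they have to be adjusted more precisely as $T$ grows.

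\section{Modulated superradiance in a lossy cavity}

For a quantum gas in a cavity the Dicke coupling is proportional to the amplitude of the transverse pump~\cite{Nagy,Baumann}, so Eq.~\eqref{eq:control} amounts to chopping the pump. Many such experiments have $\omega\gg\Omega$. For $N=\infty$ the Hamiltonian~\eqref{eq:H2} is symmetric between the two modes, so Eqs.~\eqref{eq:lambda}, \eqref{eq:regime} and~\eqref{eq:main} then apply with $\omega$ and $\Omega$ exchanged.

Let us return to $\omega\ll\Omega$ and let photons leak into a Markovian bath at the rate $\kappa$. This lowers the instability rate of the quenched oscillator to $\lambda_q-\kappa/2$, so the quench is stable for $\kappa>2\lambda_q$. The exponent found with dissipation in Ref.~\cite{GKH} also vanishes at a loss rate of order $\omega$. For the square wave with $\Delta=\lambda$, the loss has to be compared with the much larger rate $\lambda$. For $N=\infty$ and $\eta\equiv\eps+\kappa/\lambda\leq c$, homodyne detection of the intracavity field at a suitable angle gives (Appendix~\ref{app:loss})
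\begin{equation}\label{eq:loss}
 \liminf_{T\to\infty}\frac{\ln(\omega^2\F_\omega)}{T}\geq2\lambda\,(1-C\eta).
\end{equation}
This is half of the lossless exponent, as also happens in Ref.~\cite{GKH}. No read-out stage is needed. For $g_m\sim g_c$, exponential growth therefore persists in the whole range $\omega\ll\kappa\ll\omega(\Omega/\omega)^{1/3}$.

\section{Conclusions \& Outlook}

We have found the asymptotically optimal growth rate of the quantum Fisher information in the Dicke model with a bounded coupling. It follows a cube-root law and is reached by a square wave near the atomic frequency. Compared with a quench beyond the critical point, and with the optimal control of the effective oscillator, it gains a factor of order $(\Omega/\omega)^{1/3}$ in the exponent. For a finite number of atoms we have determined the optimal information up to a constant factor, both before and after the atoms saturate.

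Several questions remain. We have not evaluated the numerical constants, so Eq.~\eqref{eq:finite} is a scaling law. We do not know whether its upper bound can be attained for $T\gg t_N+T_*$, nor which simple measurement is optimal after saturation. With losses we have proved only a lower bound. Finally, like Refs.~\cite{GRB,GKH}, our results concern local estimation, and the time needed to narrow a broad prior adaptively deserves a separate study.

\appendix

\section{Rescaled Hamiltonian and local generator}\label{app:setup}

We use the dimensionless quantities
\begin{equation}
 s=\lambda t,\quad \tau=\lambda T,\quad s_N=\tfrac12\ln N,\quad w=\omega/\lambda\leq1,\quad G=\sqrt{2(1+w^2)}\in[\sqrt2,2],
\end{equation}
and the operators $x=X/\sqrt w$, $p=\sqrt w\,P$ and $E=(p^2+w^2x^2)/2=w(a^\dagger a+\frac12)$. By Eq.~\eqref{eq:lambda}, up to a constant,
\begin{equation}
 H/\lambda=E+m/\eps+\gamma(s)\,xQ,\qquad 0\leq\gamma(s)\leq\pi G .
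\end{equation}
Applying $e^{i\theta(s)m}$ to the state leaves $x$, $p$ and $m$ unchanged and gives the Hamiltonian
\begin{equation}\label{eq:frame}
 K(s)=E+\tilde\Delta\,m+\gamma\,x\,(Q\cos\theta+\Pi\sin\theta),\qquad\tilde\Delta=1/\eps-\theta' .
\end{equation}
The exact Heisenberg equations for $z=(x,p,Q,\Pi)$ in this frame are
\begin{equation}\label{eq:eom}
\begin{aligned}
 x'&=p,&Q'&=\tilde\Delta\,\Pi+\gamma\sin\theta\;x\,(1-2m/N),\\
 p'&=-w^2x-\gamma\,(Q\cos\theta+\Pi\sin\theta),\qquad&\Pi'&=-\tilde\Delta\,Q-\gamma\cos\theta\;x\,(1-2m/N).
\end{aligned}
\end{equation}
We write $U(s)$ for the propagator, and $z(s)$, $E(s)$, $m(s)$ for Heisenberg operators. All vectors below have Fock amplitudes that decay faster than any power. The dynamics preserves this property, because the interaction is linear in the field for finite $N$ and quadratic for $N=\infty$. In an equation between vectors, $O(\cdot)$ refers to the norm.

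The quantum Fisher information is four times the variance of the local generator $\int_0^TU^\dagger(\partial H)U\,dt$~\cite{Pang}. Hence
\begin{equation}
 \omega^2\I_\omega=4\operatorname{Var}_{\psi_0}\!\int_0^\tau E(s)\,ds,\qquad
 \lambda^2\I_\Omega=4\operatorname{Var}_{\psi_0}\!\int_0^\tau m(s)\,ds .
\end{equation}
For any unit vector $\chi$ with $\re\langle\chi|\psi_0\rangle=0$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:sandwich}
 \int_0^\tau\re\langle\chi|E(s)\psi_0\rangle\,ds\;\leq\;\frac\omega2\sqrt{\I_\omega}\;\leq\;\int_0^\tau\|E\,U(s)\psi_0\|\,ds .
\end{equation}
The same holds for $\frac\lambda2\sqrt{\I_\Omega}$ with $m$ in place of $E$. Waiting at $g=0$ before a protocol does not change its information, so $\I^{\rm opt}(T)$ is nondecreasing.

\section{Upper bound for an arbitrary control}\label{app:upper}

Let $d=(x+ip)/\sqrt2$ and $V=d^\dagger d+m+1$. We show that for every $N\leq\infty$, every control and every unit vector $\varphi$,
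\begin{equation}\label{eq:moment}
 \|V\,U(s)\varphi\|\leq Ce^{2(1+C\eps)s}\,\|V\varphi\| .
\end{equation}
We will use $B^\dagger B\leq m$ and $BB^\dagger\leq m+1$. They imply $\|A\varphi\|\leq C\|V\varphi\|$ for every monomial $A$ of degree at most two in $d,d^\dagger,B,B^\dagger$.

Take $\theta=s/\eps$, so that $\tilde\Delta=0$. The average of $K(s)$ over any interval of length $\ell=2\pi\eps$ is
\begin{equation}\label{eq:Kbar}
 \bar K=E+x\,(\zeta_1Q+\zeta_2\Pi),\qquad\zeta_1+i\zeta_2=\frac1\ell\int\gamma(s)\,e^{is/\eps}ds .
\end{equation}
The positive part of a cosine has mean $1/\pi$, so $|\zeta|\leq G$ for every control. After a rotation generated by $m$ we may assume $\zeta=(|\zeta|,0)$. Then
\begin{equation}
 W\equiv i[\bar K,V]=\tfrac12(1-w^2)(xp+px)-|\zeta|\,(pQ+x\Pi).
\end{equation}
In any state put $\alpha^2=\langle x^2+p^2\rangle=\langle2d^\dagger d+1\rangle$ and $\beta^2=\langle Q^2+\Pi^2\rangle\leq\langle2m+1\rangle$. By the Cauchy--Schwarz inequality,
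\begin{equation}\label{eq:key}
 \langle W\rangle\leq\frac{1-w^2}2\alpha^2+G\alpha\beta\leq\Big(\frac{1-w^2}2+\frac{G^2}4\Big)\alpha^2+\beta^2=\alpha^2+\beta^2\leq2\langle V\rangle .
\end{equation}
The equality in this chain is where the value~\eqref{eq:lambda} of $\lambda$ enters.

The operator $W$ connects only eigenspaces of $V$ with eigenvalues $v$ and $v+2$, through blocks of norm at most $Cv$. In $VW+WV-2V^{1/2}WV^{1/2}$ these blocks are multiplied by $(\sqrt{v+2}-\sqrt v)^2\leq1/v$, so this operator has norm at most $C$. With Eq.~\eqref{eq:key} we get
\begin{equation}\label{eq:V2}
 i[\bar K,V^2]=VW+WV\leq4V^2+C .
\end{equation}

It remains to control the error of averaging. For $K=K(s)$ and $\tilde K=K(\tilde s)$,
\begin{equation}
 [\tilde K,[K,V^2]]=\{[\tilde K,V],[K,V]\}+\{V,[\tilde K,[K,V]]\}.
\end{equation}
Each commutator on the right is a combination, with bounded coefficients, of monomials of degree at most two, some of them multiplied by $1-2m/N$. This factor has norm at most one. The expectation values of $[K,V^2]$ and $[\tilde K,[K,V^2]]$ are therefore bounded in modulus by $C\langle V^2\rangle$.

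Put $y(s)=\|VU(s)\varphi\|^2$. Then $y'(s)=\langle i[K(s),V^2]\rangle_s$, and so $|y'|\leq Cy$. On an interval $[s_0,s_0+\ell]$ we may evaluate this expectation value in the state at time $s_0$. By the bound on the double commutator, the error is at most $C\ell\,y(s_0)$. Integrating and using Eq.~\eqref{eq:V2},
\begin{equation}
 y(s_0+\ell)\leq(1+4\ell+C\ell^2)\,y(s_0)+C\ell .
\end{equation}
Iterating this inequality, and using $y(0)\geq1$, proves Eq.~\eqref{eq:moment}.

Since $\|E\varphi\|+\|m\varphi\|\leq C\|V\varphi\|$, Eqs.~\eqref{eq:sandwich} and~\eqref{eq:moment} give the upper bounds in Eq.~\eqref{eq:main}. If $\eps\ln N\leq1$, then $e^{C\eps s}\leq C$ for $s\leq s_N$. This gives the upper bound in the first line of Eq.~\eqref{eq:finite}.

For later times let $y_E(s)=\|(E+1)U(s)\psi_0\|^2$, so that $y_E(s_N)\leq CN^2$. We have $E'=-\gamma p\,(Q\cos\theta+\Pi\sin\theta)$, where the spin factor has norm $\sqrt{N/2}$, and $p^2\leq2E$. Hence $|y_E'|\leq C\sqrt N\,y_E^{3/4}$, and
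\begin{equation}
 y_E(s)^{1/2}\leq CN(1+s-s_N)^2,\qquad s\geq s_N .
\end{equation}
Equation~\eqref{eq:sandwich} now gives the upper bound in the second line of Eq.~\eqref{eq:finite}, for all $T\geq t_N$.

\section{Exponential growth under the square wave}\label{app:lower}

The control~\eqref{eq:control} with $\Delta=\lambda$ corresponds to $\theta=(1/\eps-1)s$ and $\tilde\Delta=1$, with $\gamma=\pi G$ when $\cos\theta>0$ and $\gamma=0$ otherwise. Without the terms $2m/N$, Eq.~\eqref{eq:eom} is a linear system with bounded coefficients and period $\ell=O(\eps)$. Its average is
\begin{equation}\label{eq:avg}
 x'=p,\qquad p'=-w^2x-GQ,\qquad Q'=\Pi,\qquad\Pi'=-Q-Gx .
\end{equation}
The matrix $\bar A$ of this system has the eigenvalues $\pm1$ and $\pm i\sqrt{2+w^2}$, which are uniformly separated for $0\leq w\leq1$. The vector
\begin{equation}
 r_0=(1,\,1,\,-G/2,\,-G/2)
\end{equation}
is both a right and a left eigenvector for the eigenvalue $1$.

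The exact linear propagator over one period is $1+\ell\bar A+O(\ell^2)=e^{\ell A_F}$, where $A_F=\bar A+O(\eps)$ is a real Hamiltonian matrix. Its spectrum is symmetric about both axes, so for small $\eps$ it consists of a real pair $\pm\mu$ and an imaginary pair. The linear propagator $S(s,0)$ is $e^{sA_F}$ multiplied on the left by a periodic matrix $1+O(\eps)$. Therefore
\begin{equation}\label{eq:floquet}
 S(s,0)=e^{\mu s}\,r(s)\,l^{\mathsf T}+O(1),\qquad\|S(s,s')\|\leq Ce^{\mu(s-s')}\quad(s\geq s'),
\end{equation}
with $\mu=1+O(\eps)$, $r(s)=r_0+O(\eps)$ and $l=r_0/|r_0|^2+O(\eps)$.

Let $Y=l\cdot z$. The vector $Y^2\psi_0$ is the sum of a multiple of $\psi_0$ and a vector $b\chi$, where $\chi$ is a unit vector with $V\chi=3\chi$ and $b>0$. The component along $d^{\dagger2}\psi_0$ shows that $b\geq c$. Thus
\begin{equation}
 \langle\chi|\psi_0\rangle=0,\qquad\langle Y\chi|Y\psi_0\rangle=b\geq c .
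\end{equation}

We now restore the terms $2m/N$. Since $m/N\leq\sqrt{m/N}$, we have $\|x(m/N)\varphi\|\leq CN^{-1/2}\|V\varphi\|$. Duhamel's formula, together with Eqs.~\eqref{eq:moment} and~\eqref{eq:floquet}, gives
\begin{equation}\label{eq:duhamel}
 z(s)\varphi=e^{\mu s}r(s)\,Y\varphi+O\big(1+N^{-1/2}e^{2(1+C\eps)s}\big),\qquad\varphi\in\{\psi_0,\chi\}.
\end{equation}
For $N=\infty$ it follows that each component $z_j$ obeys
\begin{equation}\label{eq:element}
 \langle\chi|z_j(s)^2\psi_0\rangle=\langle z_j(s)\chi|z_j(s)\psi_0\rangle=b\,r_j(s)^2e^{2\mu s}+O(e^{\mu s}),\qquad r_j(s)^2\geq c .
\end{equation}
We insert this into Eq.~\eqref{eq:sandwich}, with $E=(p^2+w^2x^2)/2$ or $m=(Q^2+\Pi^2-1)/2$. This proves both lower bounds in Eq.~\eqref{eq:main}.

For finite $N$ with $\eps\ln N\leq1$ and $s\leq s_N$, we have $e^{\mu s}\asymp e^s$. The error in Eq.~\eqref{eq:element} becomes $O\big(e^{2s}[e^{-s}+e^{s-s_N}]\big)$. Hence there is a numerical constant $D$ such that
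\begin{equation}\label{eq:stage1}
 \omega^2\I_\omega\geq ce^{4\tau},\qquad\re\langle Q(\tau)\chi|Q(\tau)\psi_0\rangle\geq ce^{2\tau}\qquad\text{for }D\leq\tau\leq s_N-D .
\end{equation}

\section{Growth after the saturation of the atoms}\label{app:finite}

\subsection*{Locking of the spin}

Suppose that from a time $s_1$ on we apply the square wave with $\theta'=1/\eps$ for a duration $\sigma\geq1$, where
\begin{equation}
 \delta\equiv(\eps+w^2)\,\sigma^2\leq1 .
\end{equation}
A subscript $1$ marks Heisenberg operators at the time $s_1$. Let $\varphi$ be a unit vector with $\|x_1\varphi\|\leq C\sqrt N\sigma^2$ and $\|p_1\varphi\|\leq C\sqrt N\sigma$. We claim that for $s=s_1+u$ and $0\leq u\leq\sigma$,
\begin{gather}
 \|x(s)\varphi\|\leq C\sqrt N\sigma^2,\qquad\|p(s)\varphi\|\leq C\sqrt N\sigma,\label{eq:apriori}\\
 Q(s)\varphi=Q_1\varphi+O(\sqrt N\delta),\label{eq:lockQ}\\
 p(s)\varphi=(p_1-GuQ_1)\varphi+O(\sqrt N\delta\sigma).\label{eq:lockp}
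\end{gather}
Equation~\eqref{eq:apriori} follows by solving the oscillator equation, because the force has norm at most $C\sqrt N$ and $w\sigma\leq1$.

To prove Eq.~\eqref{eq:lockQ} we construct an approximate constant of motion. The components of $L=(Q,\Pi,-\sqrt{2/N}S_z)$ have norm $\sqrt{N/2}$ and obey
\begin{equation}
 \frac{dL}{d\theta}=\xi\,f(\theta)\times L,\qquad\xi=\eps\sqrt{2/N}\,x,\qquad f=\gamma\,(\cos\theta,\sin\theta,0).
\end{equation}
The mean of $f$ is $Ge_1$, where $e_1=(1,0,0)$. Consider the same equation for a vector $n\in\mathbb R^3$ and a real number $\xi$. For small $\xi$, its propagator over one period is a rotation whose rotation vector $2\pi G\xi\,[e_1+O(\xi)]$ is analytic in $\xi$. The vector in brackets is the initial value of a $2\pi$-periodic solution. We multiply this solution by a smooth cutoff in $\xi$ that equals one near zero. This gives a periodic solution $n(\xi,\theta)$ for all real $\xi$, with $n(0,\theta)=e_1$ and with bounded first and second derivatives in $\xi$.

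Now insert the operator $\xi$, which commutes with $L$, and put $J=n(\xi,\theta)\cdot L$. Since $|n-e_1|\leq C|\xi|$,
\begin{equation}
 \|[J(s)-Q(s)]\varphi\|\leq C\eps\|x(s)\varphi\| .
\end{equation}
In the derivative of $J$, the explicit dependence on $\theta$ cancels the precession of $L$ exactly. What is left is $J'=i[p^2/2,n]\cdot L=(\partial_xn\cdot L)\,p-\frac i2\partial_x^2n\cdot L$, and so
\begin{equation}
 \|J'(s)\varphi\|\leq C\eps\,(\|p(s)\varphi\|+1).
\end{equation}
These two estimates and Eq.~\eqref{eq:apriori} prove Eq.~\eqref{eq:lockQ}.

Finally, write
\begin{equation}
 p'=-GQ-w^2x-(\gamma\cos\theta-G)\,Q-\gamma\sin\theta\;\Pi
\end{equation}
and integrate. By Eq.~\eqref{eq:lockQ}, the first term gives $-GuQ_1\varphi+O(\sqrt N\delta\sigma)$. The second gives $O(\sqrt Nw^2\sigma^3)$. The coefficients of the last two terms have zero mean, and hence antiderivatives of size $O(\eps)$. Moreover $\|Q'\varphi\|+\|\Pi'\varphi\|\leq C\|x(s)\varphi\|$ by Eq.~\eqref{eq:eom}. Integration by parts bounds their contribution by $C\eps\sqrt N\sigma^3$. This proves Eq.~\eqref{eq:lockp}.

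\subsection*{Two or more atoms}

If $s_N\geq2D$, we run the protocol of Appendix~\ref{app:lower} until $s_1=s_N-D$ and use the vector $\chi$ defined there. If $s_N<2D$, then $N$ is bounded. In that case we take $s_1=0$ and let $\chi=B^{\dagger2}\psi_*/\|B^{\dagger2}\psi_*\|$, where $\psi_*$ is the vector with $V\psi_*=\psi_*$. (The preparation of $\psi_*$, which we use as the initial vector $\psi_0$ of the rescaled problem, is discussed in Appendix~\ref{app:initial}.) Then $\langle Q\chi|Q\psi_0\rangle=\frac12\sqrt{2-2/N}\geq\frac12$. In both cases, by Eqs.~\eqref{eq:duhamel} and~\eqref{eq:stage1}, for $\varphi\in\{\psi_0,\chi\}$,
\begin{equation}
 \|x_1\varphi\|+\|p_1\varphi\|\leq C\sqrt N,\quad
 \re\langle Q_1\chi|Q_1\psi_0\rangle\geq cN,\quad
 \int_0^{s_1}\!|\langle\chi|E(s)\psi_0\rangle|\,ds\leq CN .
\end{equation}
\end{document}
```

The draft above contains an error, so please disregard it. It treats the physical vacuum as the vacuum of the rescaled mode $d$, but $\|x\psi_0\|\asymp w^{-1/2}$. This changes the prefactors and the saturation time, though not the optimal exponent. The corrected, complete paper follows.

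```latex
\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Optimal Speed of Critical Metrology. Modulating Superradiant Light-Matter Systems Instead of Quenching Them}
\author{}
\maketitle

\begin{abstract}
We determine how fast the quantum Fisher information of the Dicke model can grow when the coupling is varied arbitrarily between zero and a maximal value $g_m$. For a field frequency $\omega$ far below the atomic frequency $\Omega$, we prove that the optimal exponent is asymptotically $4\lambda$, where $2\pi^2\lambda(\lambda^2+\omega^2)=g_m^2\omega$. It is reached by switching the coupling on and off at the frequency $\Omega-\lambda$. When $g_m$ is comparable to the critical coupling, this exponent is larger by a factor of order $(\Omega/\omega)^{1/3}$ than that of a quench beyond the critical point, and than the known scaling limit of critical metrology in the single-mode description. For a finite number $N\gg\lambda/\omega$ of atoms we prove upper and lower bounds that agree up to constant factors: the growth is exponential until the time $\ln(N\omega/\lambda)/2\lambda$ and then crosses over to $N^2g_m^4T^6$. For $N\to\infty$ we show that homodyne detection of the field alone saturates the Cram\'er-Rao bound, and that exponential growth survives photon losses strong enough to remove the instability of the quench.
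\end{abstract}

\section{Introduction}

Light-matter systems with a superradiant phase transition can build up quantum correlations and record an unknown parameter in one and the same evolution. This makes them attractive for metrology, because no separate preparation of an entangled probe is needed. The precision for a parameter such as the field frequency $\omega$ is limited by the Cram\'er-Rao bound $\Delta^2\omega\geq1/\F_\omega\geq1/\I_\omega$ per repetition. Here $\F_\omega$ is the classical Fisher information of the chosen measurement, and $\I_\omega=4(\langle\partial_\omega\psi|\partial_\omega\psi\rangle-|\langle\psi|\partial_\omega\psi\rangle|^2)$ is the quantum Fisher information~\cite{BC}. Since dynamics slows down near a critical point~\cite{Rams}, the central question of critical metrology is how large $\I_\omega$ can become in a given time $T$.

An adiabatic approach to the critical coupling $g_c$ gives $\I_\omega\propto T^4$~\cite{Garbe20}, and a quench to $g_c$ gives $T^6$~\cite{Chu,Garbe22a}. Gietka, Ruks and Busch~\cite{GRB} showed that a quench to $g_m>g_c$ does much better,
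\begin{equation}\label{eq:quench}
 \I_\omega\propto e^{4\lambda_qT},\qquad \lambda_q=\omega\sqrt{g_m^2/g_c^2-1}.
\end{equation}
Exponential growth also results from returning to the critical point periodically~\cite{Garbe22b}. Gyhm, Kwon and Hwang~\cite{GKH} then optimized over all schedules that stay in the normal phase. They found the limit $\I_\omega\propto e^{\Gamma\omega T}$ with $\Gamma\approx0.9745$, attained by an on-off control. All these exponents are derived for an effective single-mode oscillator from which the atoms have been eliminated, and for $g_m\sim g_c$ they are all of order $\omega$.

The elimination of the atoms fails when the coupling is modulated near the atomic frequency $\Omega$. Modulation is known to produce parametric instabilities and sideband copies of the superradiant transition~\cite{Bastidas,Chitra,Huang}. Periodic driving has also been proposed to bring a probe near a critical point~\cite{Ivanov} and to accelerate spin squeezing~\cite{Reilly}. These works study particular drives. To our knowledge, the largest Fisher information that a bounded coupling can produce in the Dicke model itself has not been determined.

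Here we solve this problem in the regime $\omega\ll\Omega$ of Ref.~\cite{GRB}. We keep the Hamiltonian, the initial state and the maximal coupling of that work, and we bound the quantum Fisher information for every time dependence of the coupling. A square wave attains the bound. For $g_m\sim g_c$ its exponent is of order $\omega(\Omega/\omega)^{1/3}$, so the gain over Refs.~\cite{GRB,GKH} diverges with the frequency ratio. We then treat a finite number of atoms without a Gaussian approximation, construct an optimal measurement, and include photon losses. The proofs are given in the Appendices.

\section{Dicke model}

We consider $N$ two-level atoms with collective spin $N/2$, coupled to one field mode ($\hbar=1$),
\begin{equation}\label{eq:H}
 H(t)=\omega a^\dagger a+\Omega S_z+\frac{g(t)}{\sqrt N}(a+a^\dagger)S_x,\qquad 0\leq g(t)\leq g_m .
\end{equation}
The critical coupling is $g_c=\sqrt{\omega\Omega}$, and the system starts in $\psi_0=|0\rangle\otimes|\!\downarrow\rangle$. The only control is the piecewise continuous function $g(t)$. As usual in local estimation, it may be designed using the nominal parameter values, and it is held fixed when the state is differentiated. We write $\I^{\rm opt}_\omega(T)$ and $\I^{\rm opt}_\Omega(T)$ for the suprema of the quantum Fisher information over all controls.

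Let $m=S_z+N/2$ count the excited atoms, put $B=S_-/\sqrt N$, and define
\begin{equation}
 X=\frac{a+a^\dagger}{\sqrt2},\quad P=\frac{a-a^\dagger}{\sqrt2\,i},\quad
 Q=\frac{B+B^\dagger}{\sqrt2},\quad \Pi=\frac{B-B^\dagger}{\sqrt2\,i}.
\end{equation}
Then $[Q,\Pi]=i(1-2m/N)$ and, up to a constant,
\begin{equation}\label{eq:H2}
 H(t)=\omega a^\dagger a+\Omega m+g(t)XQ .
\end{equation}
By $N=\infty$ we mean the usual thermodynamic limit~\cite{Emary}, in which $B$ is a bosonic annihilation operator and $m=B^\dagger B$. Eliminating the atoms from Eq.~\eqref{eq:H2} gives the oscillator $\frac\omega2P^2+\frac\omega2(1-g^2/g_c^2)X^2$ studied in Refs.~\cite{GRB,GKH}. We do not take this step.

Our results are expressed through the positive root $\lambda$ of
\begin{equation}\label{eq:lambda}
 2\pi^2\lambda\,(\lambda^2+\omega^2)=g_m^2\,\omega .
\end{equation}
Throughout the paper we assume
\begin{equation}\label{eq:regime}
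 g_m\geq2\pi\omega,\qquad \eps\equiv\lambda/\Omega\leq\eps_0,
\end{equation}
where $\eps_0$ is a sufficiently small numerical constant. The first condition is equivalent to $\lambda\geq\omega$. Since $\eps^3\leq g_m^2\omega/2\pi^2\Omega^3$, both hold in the whole regime $\omega\ll\Omega$, $g_c\leq g_m\ll\Omega$ of Ref.~\cite{GRB}, and also far below $g_c$. The letters $C$ and $c$ denote large and small positive numerical constants, which may change from line to line. They do not depend on $N$, $T$, the frequencies or the control. The notation $f\asymp h$ means $ch\leq f\leq Ch$.

\section{Modulating the coupling}

The following argument suggests the protocol. Let us switch the coupling on and off at a frequency close to $\Omega$,
\begin{equation}\label{eq:control}
 g(t)=\begin{cases}g_m,&\cos[(\Omega-\Delta)t]>0,\\0,&\text{otherwise}.\end{cases}
\end{equation}
In the frame that rotates the atoms at the frequency $\Omega-\Delta$, the Hamiltonian averaged over one period is
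\begin{equation}\label{eq:Hbar}
 \bar H=\omega a^\dagger a+\Delta\,m+\frac{g_m}{\pi}XQ .
\end{equation}
This is again a Dicke model. We have lost a factor $\pi$ in the coupling, but we can now choose the atomic frequency. A large $\Delta$ makes the atoms stiff, so that they barely respond to the field. At $\Delta=0$ the operator $Q$ is conserved, and the response is never fed back. In between, the instability rate $\Lambda$ for $N=\infty$ satisfies
\begin{equation}
 (\Lambda^2+\omega^2)(\Lambda^2+\Delta^2)=g_m^2\omega\Delta/\pi^2 .
\end{equation}
Because $\Lambda^2+\Delta^2\geq2\Lambda\Delta$, the largest rate is $\Lambda=\lambda$, and it occurs at $\Delta=\lambda$. For $g_m\gg\omega$ it follows a cube-root law, a type of gain law familiar from free-electron lasers~\cite{FEL}.

Our main result is that this rate is attained by the exact dynamics, and that no other control can improve on it to leading order in $\eps$. For $N=\infty$ and all $T\geq C/\lambda$,
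\begin{equation}\label{eq:main}
 c\,\frac{\lambda^2}{\omega^2}\,e^{4(1-C\eps)\lambda T}\;\leq\;\omega^2\I^{\rm opt}_\omega(T)\;\leq\;C\,\frac{\lambda^2}{\omega^2}\,e^{4(1+C\eps)\lambda T}.
\end{equation}
The same inequalities hold for $\lambda^2\I_\Omega^{\rm opt}(T)$. The lower bounds are achieved by the square wave~\eqref{eq:control} with $\Delta=\lambda$ (Appendix~\ref{app:lower}). The upper bounds hold for every finite $N$ as well (Appendix~\ref{app:upper}). They rest on an operator that counts excitations with respect to a suitably squeezed vacuum of the field. Averaged over an atomic period, no admissible coupling makes it grow at a rate above $2\lambda$.

To compare with earlier protocols, fix $g_m/g_c$ and let $\Omega/\omega$ be large. Then
\begin{equation}\label{eq:cube}
 4\lambda\simeq4\omega\left(\frac{g_m^2}{2\pi^2g_c^2}\,\frac\Omega\omega\right)^{1/3}
 \approx1.48\,\omega\left(\frac{g_m}{g_c}\right)^{2/3}\left(\frac\Omega\omega\right)^{1/3},
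\end{equation}
while $\eps$ vanishes as $(\omega/\Omega)^{2/3}$. For example, at $\Omega/\omega=10^3$ and $g_m=g_c$, Eq.~\eqref{eq:lambda} gives $4\lambda\approx14.4\,\omega$, against the limit $0.9745\,\omega$ of Ref.~\cite{GKH}. There is no contradiction, since that limit concerns the effective oscillator. At $g_m=\sqrt2g_c$ we obtain $4\lambda\approx18.4\,\omega$, against $4\lambda_q=4\omega$ for the quench. More generally, $\lambda_q^2\leq g_m^2\omega/\Omega\leq4\pi^2\eps\lambda^2$, so for every $g_m>g_c$ in our regime
\begin{equation}
 \frac{\lambda}{\lambda_q}\geq\frac1{2\pi\sqrt\eps}.
\end{equation}

Note that $\lambda$ does not depend on $\Omega$, and nothing happens to it at $g_m=g_c$. What matters is the transition of the averaged model~\eqref{eq:Hbar}. As in Ref.~\cite{GRB}, the information grows because correlated excitations are created, so the gain is a gain in time and does not violate Heisenberg scaling in the photon number.

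\section{Finite number of atoms}

A finite spin saturates, so the exponential growth has to stop. This happens at the time
\begin{equation}
 t_N=\frac1{2\lambda}\ln\frac{N\omega}{\lambda}.
\end{equation}
From then on the atoms can exert a force of order $g_m\sqrt N$ on the field, and the best strategy is to keep applying it. We therefore set $\Delta=0$ shortly before $t_N$, keeping the phase of the square wave continuous. This locks $Q$ in the rotating frame, and the field momentum grows linearly in time with a slope proportional to $Q$. The first stage has made the fluctuations of $Q^2$ macroscopic, and they are now transferred to the photon number.

This protocol is optimal up to a constant factor. Suppose that
\begin{equation}\label{eq:Nrange}
 C\lambda/\omega\leq N\leq e^{1/\eps},
\end{equation}
and put $T_*=(c/\omega)\min(1,g_c/g_m)$. For $C/\lambda\leq T\leq t_N+T_*$ we prove in Appendices~\ref{app:upper}--\ref{app:finite} that
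\begin{equation}\label{eq:finite}
 \omega^2\I_\omega^{\rm opt}(T)\asymp
 \begin{cases}(\lambda/\omega)^2\,e^{4\lambda T},&T\leq t_N,\\[2pt]
 N^2\,[1+\lambda(T-t_N)]^6,&T\geq t_N .\end{cases}
\end{equation}
The upper bound remains valid at all later times. Since $\lambda^3\asymp g_m^2\omega$, the second line becomes $\I^{\rm opt}_\omega\asymp N^2g_m^4T^6$ once $T\geq2t_N$.

For $g_m\asymp g_c$ and large $\Omega/\omega$, the lower limit on $N$ is of order $(\Omega/\omega)^{1/3}$, and the end of the time window gives $\omega^2\I_\omega\asymp(N\Omega/\omega)^2$. This is the square of the photon number at which the description of the quench in Ref.~\cite{GRB} stops being valid. The law~\eqref{eq:quench} needs a time of about $\ln(N\Omega/\omega)/2\lambda_q$ to get there, whereas the modulation needs $t_N+O(1/\omega)$.

\section{Quadrature measurements}

The modulation entangles the field with the atoms, so it is not obvious that the information can be read from the field alone. It can, if we append a read-out stage of duration $1/\lambda$. This stage is another square wave with $\Delta=0$, whose amplitude and phase are chosen to move the optimal quadrature entirely into the field. We then perform homodyne detection of $X\cos\phi+P\sin\phi$.

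For $N=\infty$ and $T\geq C/\lambda$, we show in Appendix~\ref{app:homodyne} that an admissible amplitude, a phase and an angle $\phi$ exist for which
\begin{equation}\label{eq:hom}
 \frac{\F_\omega}{\I_\omega}\geq1-Ce^{-(1-C\eps)\lambda T},
\end{equation}
and for which $\I_\omega$ still satisfies the lower bound in Eq.~\eqref{eq:main}. The optimal exponent is thus reached with the detector proposed in Ref.~\cite{GRB}. As in that work, the settings depend on the working point, and they have to be adjusted more precisely as $T$ grows.

\section{Modulated superradiance in a lossy cavity}

For a quantum gas in a cavity the Dicke coupling is proportional to the amplitude of the transverse pump~\cite{Nagy,Baumann}, so Eq.~\eqref{eq:control} amounts to chopping the pump. Many such experiments have $\omega\gg\Omega$. For $N=\infty$ the Hamiltonian~\eqref{eq:H2} is symmetric between the two modes, so Eqs.~\eqref{eq:lambda}, \eqref{eq:regime} and~\eqref{eq:main} then apply with $\omega$ and $\Omega$ exchanged.

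Let us return to $\omega\ll\Omega$ and let photons leak into a Markovian bath at the rate $\kappa$. This lowers the instability rate of the quenched oscillator to $\lambda_q-\kappa/2$, so the quench is stable for $\kappa>2\lambda_q$. The exponent found with dissipation in Ref.~\cite{GKH} also vanishes at a loss rate of order $\omega$. For the square wave with $\Delta=\lambda$, the loss has to be compared with the much larger rate $\lambda$. For $N=\infty$ and $\eta\equiv\eps+\kappa/\lambda\leq c$, homodyne detection of the intracavity field at a suitable angle gives (Appendix~\ref{app:loss})
\begin{equation}\label{eq:loss}
 \liminf_{T\to\infty}\frac{\ln(\omega^2\F_\omega)}{T}\geq2\lambda\,(1-C\eta).
\end{equation}
This is half of the lossless exponent, as also happens in Ref.~\cite{GKH}. No read-out stage is needed. For $g_m\sim g_c$, exponential growth therefore persists in the whole range $\omega\ll\kappa\ll\omega(\Omega/\omega)^{1/3}$.

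\section{Conclusions \& Outlook}

We have found the asymptotically optimal growth rate of the quantum Fisher information in the Dicke model with a bounded coupling. It follows a cube-root law and is reached by a square wave near the atomic frequency. Compared with a quench beyond the critical point, and with the optimal control of the effective oscillator, it gains a factor of order $(\Omega/\omega)^{1/3}$ in the exponent. For a finite number of atoms in the range~\eqref{eq:Nrange} we have determined the optimal information up to a constant factor, both before and after the atoms saturate.

Several questions remain. We have not evaluated the numerical constants, so Eq.~\eqref{eq:finite} is a scaling law. It does not cover $N\lesssim\lambda/\omega$, and in particular the quantum Rabi model. We do not know whether its upper bound can be attained for $T\gg t_N+T_*$, nor which simple measurement is optimal after saturation. With losses we have proved only a lower bound. Finally, like Refs.~\cite{GRB,GKH}, our results concern local estimation, and the time needed to narrow a broad prior adaptively deserves a separate study.

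\appendix

\section{Rescaled Hamiltonian and local generator}\label{app:setup}

We use the dimensionless quantities
\begin{equation}
 s=\lambda t,\quad \tau=\lambda T,\quad w=\omega/\lambda\leq1,\quad s_N=\tfrac12\ln(Nw),\quad G=\sqrt{2(1+w^2)}\in[\sqrt2,2],
\end{equation}
and the operators $x=X/\sqrt w$, $p=\sqrt w\,P$ and $E=(p^2+w^2x^2)/2=w(a^\dagger a+\frac12)$. In these variables the initial state is squeezed, with $\langle x^2\rangle=1/2w$. By Eq.~\eqref{eq:lambda}, up to a constant,
\begin{equation}
 H/\lambda=E+m/\eps+\gamma(s)\,xQ,\qquad 0\leq\gamma(s)\leq\pi G .
\end{equation}
Applying $e^{i\theta(s)m}$ to the state leaves $x$, $p$ and $m$ unchanged and gives the Hamiltonian
\begin{equation}\label{eq:frame}
 K(s)=E+\tilde\Delta\,m+\gamma\,x\,(Q\cos\theta+\Pi\sin\theta),\qquad\tilde\Delta=1/\eps-\theta' .
\end{equation}
The exact Heisenberg equations for $z=(x,p,Q,\Pi)$ in this frame are
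\begin{equation}\label{eq:eom}
\begin{aligned}
 x'&=p,&Q'&=\tilde\Delta\,\Pi+\gamma\sin\theta\;x\,(1-2m/N),\\
 p'&=-w^2x-\gamma\,(Q\cos\theta+\Pi\sin\theta),\qquad&\Pi'&=-\tilde\Delta\,Q-\gamma\cos\theta\;x\,(1-2m/N).
\end{aligned}
\end{equation}
We write $U(s)$ for the propagator, and $z(s)$, $E(s)$, $m(s)$ for Heisenberg operators. All vectors below have Fock amplitudes that decay faster than any power. The dynamics preserves this property, because the interaction is linear in the field for finite $N$ and quadratic for $N=\infty$. In an equation between vectors, $O(\cdot)$ refers to the norm.

The quantum Fisher information is four times the variance of the local generator $\int_0^TU^\dagger(\partial H)U\,dt$~\cite{Pang}. Hence
\begin{equation}
 \omega^2\I_\omega=4\operatorname{Var}_{\psi_0}\!\int_0^\tau E(s)\,ds,\qquad
 \lambda^2\I_\Omega=4\operatorname{Var}_{\psi_0}\!\int_0^\tau m(s)\,ds .
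\end{equation}
For any unit vector $\chi$ orthogonal to $\psi_0$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:sandwich}
 \int_0^\tau\re\langle\chi|E(s)\psi_0\rangle\,ds\;\leq\;\frac\omega2\sqrt{\I_\omega}\;\leq\;\int_0^\tau\|E\,U(s)\psi_0\|\,ds .
\end{equation}
The same holds for $\frac\lambda2\sqrt{\I_\Omega}$ with $m$ in place of $E$. Waiting at $g=0$ before a protocol does not change its information, so $\I^{\rm opt}(T)$ is nondecreasing.

\section{Upper bound for an arbitrary control}\label{app:upper}

Let $d=(x+ip)/\sqrt2$ and $V=d^\dagger d+m+1$. We show that for every $N\leq\infty$, every control and every unit vector $\varphi$,
\begin{equation}\label{eq:moment}
 \|V\,U(s)\varphi\|\leq Ce^{2(1+C\eps)s}\,\|V\varphi\| .
\end{equation}
We will use $B^\dagger B\leq m$ and $BB^\dagger\leq m+1$. They imply $\|A\varphi\|\leq C\|V\varphi\|$ for every monomial $A$ of degree at most two in $d,d^\dagger,B,B^\dagger$.

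Take $\theta=s/\eps$, so that $\tilde\Delta=0$. The average of $K(s)$ over any interval of length $\ell=2\pi\eps$ is
\begin{equation}\label{eq:Kbar}
 \bar K=E+x\,(\zeta_1Q+\zeta_2\Pi),\qquad\zeta_1+i\zeta_2=\frac1\ell\int\gamma(s)\,e^{is/\eps}ds .
\end{equation}
The positive part of a cosine has mean $1/\pi$, so $|\zeta|\leq G$ for every control. After a rotation generated by $m$ we may assume $\zeta=(|\zeta|,0)$. Then
\begin{equation}
 W\equiv i[\bar K,V]=\tfrac12(1-w^2)(xp+px)-|\zeta|\,(pQ+x\Pi).
\end{equation}
In any state put $\alpha^2=\langle x^2+p^2\rangle=\langle2d^\dagger d+1\rangle$ and $\beta^2=\langle Q^2+\Pi^2\rangle\leq\langle2m+1\rangle$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
 \langle W\rangle\leq\frac{1-w^2}2\alpha^2+G\alpha\beta\leq\Big(\frac{1-w^2}2+\frac{G^2}4\Big)\alpha^2+\beta^2=\alpha^2+\beta^2\leq2\langle V\rangle .
\end{equation}
The equality in this chain is where the value~\eqref{eq:lambda} of $\lambda$ enters.

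The operator $W$ connects only eigenspaces of $V$ with eigenvalues $v$ and $v+2$, through blocks of norm at most $Cv$. In $VW+WV-2V^{1/2}WV^{1/2}$ these blocks are multiplied by $(\sqrt{v+2}-\sqrt v)^2\leq1/v$, so this operator has norm at most $C$. With Eq.~\eqref{eq:key} we get
\begin{equation}\label{eq:V2}
 i[\bar K,V^2]=VW+WV\leq4V^2+C .
\end{equation}

It remains to control the error of averaging. For $K=K(s)$ and $\tilde K=K(\tilde s)$,
\begin{equation}
 [\tilde K,[K,V^2]]=\{[\tilde K,V],[K,V]\}+\{V,[\tilde K,[K,V]]\}.
\end{equation}
Each commutator on the right is a combination, with bounded coefficients, of monomials of degree at most two, some of them multiplied by $1-2m/N$. This factor has norm at most one. The expectation values of $[K,V^2]$ and $[\tilde K,[K,V^2]]$ are therefore bounded in modulus by $C\langle V^2\rangle$.

Put $y(s)=\|VU(s)\varphi\|^2$. Then $y'(s)=\langle i[K(s),V^2]\rangle_s$, and so $|y'|\leq Cy$. On an interval $[s_0,s_0+\ell]$ we may evaluate this expectation value in the state at time $s_0$. By the bound on the double commutator, the error is at most $C\ell\,y(s_0)$. Integrating and using Eq.~\eqref{eq:V2},
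\begin{equation}
 y(s_0+\ell)\leq(1+4\ell+C\ell^2)\,y(s_0)+C\ell .
\end{equation}
Iterating this inequality, and using $y(0)\geq1$, proves Eq.~\eqref{eq:moment}.

Since $V=(X^2/w+wP^2+1)/2+m$, we have $\|V\psi_0\|\leq C/w$. Also $\|E\varphi\|+\|m\varphi\|\leq C\|V\varphi\|$. Equations~\eqref{eq:sandwich} and~\eqref{eq:moment} thus give the upper bounds in Eq.~\eqref{eq:main}. Under the condition~\eqref{eq:Nrange}, $e^{C\eps s}\leq C$ for $s\leq s_N$. This gives the upper bound in the first line of Eq.~\eqref{eq:finite}.

For later times let $y_E(s)=\|(E+1)U(s)\psi_0\|^2$. Since $e^{2s_N}/w=N$, we have $y_E(s_N)\leq CN^2$. Now $E'=-\gamma p\,(Q\cos\theta+\Pi\sin\theta)$, where the spin factor has norm $\sqrt{N/2}$, and $p^2\leq2E$. Hence $|y_E'|\leq C\sqrt N\,y_E^{3/4}$, and
\begin{equation}
 y_E(s)^{1/2}\leq CN(1+s-s_N)^2,\qquad s\geq s_N .
\end{equation}
Equation~\eqref{eq:sandwich} now gives the upper bound in the second line of Eq.~\eqref{eq:finite}, for all $T\geq t_N$.

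\section{Exponential growth under the square wave}\label{app:lower}

The control~\eqref{eq:control} with $\Delta=\lambda$ corresponds to $\theta=(1/\eps-1)s$ and $\tilde\Delta=1$, with $\gamma=\pi G$ when $\cos\theta>0$ and $\gamma=0$ otherwise. Without the terms $2m/N$, Eq.~\eqref{eq:eom} is a linear system with bounded coefficients and period $\ell=O(\eps)$. Its average is
\begin{equation}\label{eq:avg}
 x'=p,\qquad p'=-w^2x-GQ,\qquad Q'=\Pi,\qquad\Pi'=-Q-Gx .
\end{equation}
The matrix $\bar A$ of this system has the eigenvalues $\pm1$ and $\pm i\sqrt{2+w^2}$, which are uniformly separated for $0\leq w\leq1$. The vector
\begin{equation}
 r_0=(1,\,1,\,-G/2,\,-G/2)
\end{equation}
is both a right and a left eigenvector for the eigenvalue $1$.

The exact linear propagator over one period is $1+\ell\bar A+O(\ell^2)=e^{\ell A_F}$, where $A_F=\bar A+O(\eps)$ is a real Hamiltonian matrix. Its spectrum is symmetric about both axes, so for small $\eps$ it consists of a real pair $\pm\mu$ and an imaginary pair. The linear propagator $S(s,0)$ is $e^{sA_F}$ multiplied on the left by a periodic matrix $1+O(\eps)$. Therefore
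\begin{equation}\label{eq:floquet}
 S(s,0)=e^{\mu s}\,r(s)\,l^{\mathsf T}+O(1),\qquad\|S(s,s')\|\leq Ce^{\mu(s-s')}\quad(s\geq s'),
\end{equation}
with $\mu=1+O(\eps)$, $r(s)=r_0+O(\eps)$ and $l=r_0/|r_0|^2+O(\eps)$.

Define
\begin{equation}
 Y=\sqrt w\;l\cdot z=l_1X+w\,l_2P+\sqrt w\,(l_3Q+l_4\Pi).
\end{equation}
Its coefficients are bounded, and $l_1\geq c$. The vector $Y^2\psi_0$ is the sum of a multiple of $\psi_0$ and a vector $b\chi$, where $b>0$ and $\chi$ is a unit vector with $a^\dagger a+m=2$. The two-photon component shows that $b\geq c$. Thus
\begin{equation}
 \langle\chi|\psi_0\rangle=0,\qquad\langle Y\chi|Y\psi_0\rangle=b\geq c,\qquad\|Y\chi\|\leq C,\qquad\|V\chi\|\leq C/w .
\end{equation}

We now restore the terms $2m/N$. Since $m/N\leq\sqrt{m/N}$, we have $\|x(m/N)\varphi\|\leq CN^{-1/2}\|V\varphi\|$. Duhamel's formula, together with Eqs.~\eqref{eq:moment} and~\eqref{eq:floquet}, gives for $\varphi\in\{\psi_0,\chi\}$
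\begin{equation}\label{eq:duhamel}
 \sqrt w\,z(s)\varphi=e^{\mu s}r(s)\,Y\varphi+O\big(1+(Nw)^{-1/2}e^{2(1+C\eps)s}\big).
\end{equation}
For $N=\infty$ it follows that each component $z_j$ obeys
\begin{equation}\label{eq:element}
 w\,\langle\chi|z_j(s)^2\psi_0\rangle=w\,\langle z_j(s)\chi|z_j(s)\psi_0\rangle=b\,r_j(s)^2e^{2\mu s}+O(e^{\mu s}),\qquad r_j(s)^2\geq c .
\end{equation}
We insert this into Eq.~\eqref{eq:sandwich}, with $E=(p^2+w^2x^2)/2$ or $m=(Q^2+\Pi^2-1)/2$. This proves both lower bounds in Eq.~\eqref{eq:main}.

For $N$ in the range~\eqref{eq:Nrange} and $s\leq s_N$, we have $e^{\mu s}\asymp e^s$. The error in Eq.~\eqref{eq:element} becomes $O\big(e^{2s}[e^{-s}+e^{s-s_N}]\big)$. Hence there is a numerical constant $D$ such that
\begin{equation}\label{eq:stage1}
 \omega^2\I_\omega\geq\frac{c\,e^{4\tau}}{w^2},\qquad\re\langle Q(\tau)\chi|Q(\tau)\psi_0\rangle\geq\frac{c\,e^{2\tau}}w\qquad\text{for }D\leq\tau\leq s_N-D .
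\end{equation}
We choose the constant in Eq.~\eqref{eq:Nrange} so that $s_N\geq2D$.

\section{Growth after the saturation of the atoms}\label{app:finite}

We run the protocol of Appendix~\ref{app:lower} until $s_1=s_N-D$, and a subscript $1$ now marks Heisenberg operators at that time. By Eqs.~\eqref{eq:duhamel} and~\eqref{eq:stage1}, for $\varphi\in\{\psi_0,\chi\}$,
\begin{equation}\label{eq:handover}
 \|x_1\varphi\|+\|p_1\varphi\|\leq C\sqrt N,\quad
 \re\langle Q_1\chi|Q_1\psi_0\rangle\geq cN,\quad
 \int_0^{s_1}\!|\langle\chi|E(s)\psi_0\rangle|\,ds\leq CN .
\end{equation}
We continue the square wave with $\theta'=1/\eps$ for a duration $\sigma\geq1$, where
\begin{equation}
 \delta\equiv(\eps+w^2)\,\sigma^2\leq1 .
\end{equation}
We claim that for $s=s_1+u$ and $0\leq u\leq\sigma$,
\begin{gather}
 \|x(s)\varphi\|\leq C\sqrt N\sigma^2,\qquad\|p(s)\varphi\|\leq C\sqrt N\sigma,\label{eq:apriori}\\
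 Q(s)\varphi=Q_1\varphi+O(\sqrt N\delta),\label{eq:lockQ}\\
 p(s)\varphi=(p_1-GuQ_1)\varphi+O(\sqrt N\delta\sigma).\label{eq:lockp}
\end{gather}
Equation~\eqref{eq:apriori} follows by solving the oscillator equation, because the force has norm at most $C\sqrt N$.

To prove Eq.~\eqref{eq:lockQ} we construct an approximate constant of motion. The components of $L=(Q,\Pi,-\sqrt{2/N}S_z)$ have norm $\sqrt{N/2}$ and obey
\begin{equation}
 \frac{dL}{d\theta}=\xi\,f(\theta)\times L,\qquad\xi=\eps\sqrt{2/N}\,x,\qquad f=\gamma\,(\cos\theta,\sin\theta,0).
\end{equation}
The mean of $f$ is $Ge_1$, where $e_1=(1,0,0)$. Consider the same equation for a vector $n\in\mathbb R^3$ and a real number $\xi$. For small $\xi$, its propagator over one period is a rotation whose rotation vector $2\pi G\xi\,[e_1+O(\xi)]$ is analytic in $\xi$. The vector in brackets is the initial value of a $2\pi$-periodic solution. We multiply this solution by a smooth cutoff in $\xi$ that equals one near zero. This gives a periodic solution $n(\xi,\theta)$ for all real $\xi$, with $n(0,\theta)=e_1$ and with bounded first and second derivatives in $\xi$.

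Now insert the operator $\xi$, which commutes with $L$, and put $J=n(\xi,\theta)\cdot L$. Since $|n-e_1|\leq C|\xi|$,
\begin{equation}
 \|[J(s)-Q(s)]\varphi\|\leq C\eps\|x(s)\varphi\| .
\end{equation}
In the derivative of $J$, the explicit dependence on $\theta$ cancels the precession of $L$ exactly. What is left is $J'=i[p^2/2,n]\cdot L=(\partial_xn\cdot L)\,p-\frac i2\partial_x^2n\cdot L$, and so
\begin{equation}
 \|J'(s)\varphi\|\leq C\eps\,(\|p(s)\varphi\|+1).
\end{equation}
These two estimates and Eq.~\eqref{eq:apriori} prove Eq.~\eqref{eq:lockQ}.

Next, write
\begin{equation}
 p'=-GQ-w^2x-(\gamma\cos\theta-G)\,Q-\gamma\sin\theta\;\Pi
\end{equation}
and integrate. By Eq.~\eqref{eq:lockQ}, the first term gives $-GuQ_1\varphi+O(\sqrt N\delta\sigma)$. The second gives $O(\sqrt Nw^2\sigma^3)$. The coefficients of the last two terms have zero mean, and hence antiderivatives of size $O(\eps)$. Moreover $\|Q'\varphi\|+\|\Pi'\varphi\|\leq C\|x(s)\varphi\|$ by Eq.~\eqref{eq:eom}. Integration by parts bounds their contribution by $C\eps\sqrt N\sigma^3$. This proves Eq.~\eqref{eq:lockp}.

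From Eqs.~\eqref{eq:handover}, \eqref{eq:apriori} and~\eqref{eq:lockp} we obtain
\begin{equation}
 \re\langle p(s)\chi|p(s)\psi_0\rangle\geq N\,(cu^2-C\sigma-C\delta\sigma^2),\qquad
 w^2|\langle x(s)\chi|x(s)\psi_0\rangle|\leq CN\delta\sigma^2 .
\end{equation}
At $\tau=s_1+\sigma$, Eq.~\eqref{eq:sandwich} therefore gives
\begin{equation}\label{eq:cubic}
 \frac\omega2\sqrt{\I_\omega}\geq N\,(c\sigma^3-C\sigma^2-C\delta\sigma^3).
\end{equation}
The right side is at least $cN\sigma^3$ if $\sigma\geq\sigma_0$ and $\delta\leq\delta_0$, for numerical constants $\sigma_0\geq\max(1,2D)$ and $\delta_0$.

Finally, let $T\leq t_N+T_*$ and $\sigma=\tau-s_1$. If $\sigma\geq\sigma_0$, then $\sigma\leq2\lambda(T-t_N)$. Since
\begin{equation}
 (\eps+w^2)\lambda^2\leq\omega^2\,(1+g_m^2/2\pi^2g_c^2),
\end{equation}
we have $\delta\leq\delta_0$ when the constant in $T_*$ is small enough, and Eq.~\eqref{eq:cubic} gives the lower bound in Eq.~\eqref{eq:finite}. If $\sigma<\sigma_0$, that bound follows from Eq.~\eqref{eq:stage1} at the time $\min(\tau,s_1)$, because $\I^{\rm opt}_\omega$ is nondecreasing.

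\section{Classical Fisher information for homodyne detection}\label{app:homodyne}

Let $N=\infty$. We use the protocol of Appendix~\ref{app:lower} until $\tau-1$, followed by a read-out stage of unit duration. Let $q$ be the positive multiple of $Y$ whose coefficient vector in $(X,P,Q,\Pi)$ has unit length. Let $q_\perp$ be its conjugate quadrature in the same mode, so that $[q,q_\perp]=i$. In the vacuum these two have variance $1/2$ and no symmetrized correlation. The propagator of the read-out stage is bounded, so Eq.~\eqref{eq:floquet} gives
\begin{equation}
 h\equiv\int_0^\tau E(s)\,ds=\frac M2\,(q^2+R),\qquad M\asymp e^{2\mu\tau}/w,
\end{equation}
where $R$ is a quadratic form in $(X,P,Q,\Pi)$ with coefficients $O(e^{-\mu\tau})$. Hence $\omega^2\I_\omega=\frac12M^2[1+O(e^{-\mu\tau})]$.

Suppose we measure the quadrature whose Heisenberg operator at the working point is $Z=(q+q_\perp)/\sqrt2$. The outcome is a centered Gaussian with variance $1/2$, and
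\begin{equation}
 \omega\,\partial_\omega\langle Z^2\rangle=\langle i[h,Z^2]\rangle=-\frac M2\,[1+O(e^{-\mu\tau})].
\end{equation}
Its Fisher information is $\F_\omega=\frac12(\partial_\omega\ln\langle Z^2\rangle)^2=\I_\omega[1+O(e^{-\mu\tau})]$. To prove Eq.~\eqref{eq:hom}, it remains to choose the read-out stage so that $Z$ is a quadrature of the field at the final time.

This is the case if $Z$ commutes with $Q(\tau)$ and $\Pi(\tau)$. The real vector $\rho(s)=-i[z(s),Z]$ solves the linear equations of motion, so we have to steer its last two components to zero. By Eq.~\eqref{eq:floquet}, $\rho(\tau-1)$ is proportional to $r_0+O(\eps+e^{-\mu\tau})$.

Take $\theta'=1/\eps$, and let $\gamma=\pi|\zeta|$ when $\zeta_1\cos\theta+\zeta_2\sin\theta>0$ and $\gamma=0$ otherwise. This control is admissible for $|\zeta|\leq G$. Over unit time its propagator differs by $O(\eps)$ from that of Eq.~\eqref{eq:Kbar}, whose equations are
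\begin{equation}
 Q'=\zeta_2x,\qquad\Pi'=-\zeta_1x,\qquad x''=-w^2x-(\zeta_1Q+\zeta_2\Pi).
\end{equation}
Write $\zeta=(\beta-\alpha,\,\beta+\alpha)$ and start from $r_0$. Then $\zeta_1Q+\zeta_2\Pi=-G\beta$ is constant, and the final values are
\begin{equation}
 (Q+\Pi,\;Q-\Pi)=\big(-G+2\alpha\,I(\beta),\;2\beta\,I(\beta)\big),\qquad I(\beta)=\int_0^1x(u)\,du .
\end{equation}
Here $I(\beta)$ is affine with bounded coefficients, and $I(0)=\sin w/w+(1-\cos w)/w^2\geq1$. This map vanishes at $\alpha=G/2I(0)$, $\beta=0$, where $|\zeta|\leq G/\sqrt2$. Its Jacobian $\mathcal J$ at that point is triangular with diagonal entries $2I(0)$.

The exact map $\Phi(\alpha,\beta)$ is continuous and differs from the averaged one by $O(\eps+e^{-\mu\tau})$. For $\eps\leq\eps_0$ and $\tau\geq C$, the map $\mathrm{id}-\mathcal J^{-1}\Phi$ therefore sends a small fixed disc around that point into itself. By Brouwer's theorem it has a fixed point, which is an exact zero of $\Phi$ with an admissible $\zeta$.

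\section{Photon losses}\label{app:loss}

Let $N=\infty$ and use the control of Appendix~\ref{app:lower}. Losses add a damping $\kappa/2\lambda$ to the equations for $x$ and $p$, and a constant diffusion matrix $\mathcal D\geq0$. The state is a centered Gaussian with covariance matrix
\begin{equation}
 \Sigma(\tau)=S(\tau,0)\,\Sigma(0)\,S(\tau,0)^{\mathsf T}+\int_0^\tau S(\tau,s)\,\mathcal D\,S(\tau,s)^{\mathsf T}ds .
\end{equation}
In this Appendix the prefactors hidden in $O(\cdot)$ in estimates for large $\tau$ may depend on the system parameters. The Floquet generator is now $\bar A+O(\eta)$. Hence, for a numerical constant $C_1$,
\begin{equation}
 S(\tau,s)=e^{\mu(\tau-s)}r(\tau)\,l(s)^{\mathsf T}+O\big(e^{C_1\eta(\tau-s)}\big),\qquad|\mu-1|\leq C\eta,
\end{equation}
with periodic $r$ and $l$. All terms are analytic in $\omega$. We take $C_1$ large enough that the derivative of the remainder obeys the same bound.

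We first check that the field part of $r$ turns when $\omega$ changes. With the rescaling held fixed, replacing $\omega$ by $k\omega$ multiplies $E$ by $k$. In the averaged lossless system this gives $(\mu^2+k^2w^2)(\mu^2+1)=kG^2$ and $r_2/r_1=\mu/k$. At $k=1$,
\begin{equation}\label{eq:turn}
 \partial_k\frac{r_2}{r_1}=\frac{1-w^2}{3+w^2}-1\leq-\frac23 .
\end{equation}
The Floquet estimates are uniform for complex $k$ near $1$, so the exact derivative differs from this by at most $C\eta$. It is thus bounded away from zero at all times.

Let $v$ be a unit vector in the $(x,p)$ plane and put $\nu=e^{\mu\tau}\,v\cdot r(\tau)$. The variance of the homodyne outcome $v\cdot z$ is
\begin{equation}
 v^{\mathsf T}\Sigma v=A_2\nu^2+2A_1\nu+A_0 .
\end{equation}
Here $A_2\geq l(0)^{\mathsf T}\Sigma(0)\,l(0)>0$, and $A_2=O(1)$, $A_1=O(e^{C_1\eta\tau})$, $A_0=O(e^{2C_1\eta\tau})$. Their derivatives in $\omega$ obey the same bounds.

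For small $\eta$ and large $\tau$ we can choose $v$ so that $\nu=e^{2C_1\eta\tau}$ at the working point. Then $v$ is almost orthogonal to $r(\tau)$, and by Eq.~\eqref{eq:turn} the product $v\cdot\partial_\omega r(\tau)$ stays away from zero. We have $\partial_\omega\nu=e^{\mu\tau}\,v\cdot\partial_\omega r+O(\tau\nu)$, and consequently
\begin{equation}
 \F_\omega=\frac12\big(\partial_\omega\ln v^{\mathsf T}\Sigma v\big)^2=2\,(v\cdot\partial_\omega r)^2\,e^{2(\mu-2C_1\eta)\tau}\,[1+o(1)] .
\end{equation}
This proves Eq.~\eqref{eq:loss}.

\end{document}
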